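\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proof}{\noindent\textbf{Proof.}\ }{\hfill$\blacksquare$\medskip}

\def\H{\mathcal H}
\def\K{\mathcal K}
\def\supp{{\rm supp}}
\def\spec{{\rm spec}}

\title{A direct proof of the spectral gap theorem of Bekka and Guivarc'h}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be an adapted probability measure on a locally compact group $G$,
and let $\pi$ be a unitary representation of $G$. Bekka and Guivarc'h proved
that the spectral radius of $\pi(\mu)$ can equal $1$ only if
$\pi\otimes\overline\pi$ almost has invariant vectors. We give a short,
self-contained proof in which these vectors are written down explicitly:
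they are square roots of averages of rank one projections against a single
fixed density on $G$. No invariant mean or state is needed.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group and $\mu$ a Borel probability measure on
$G$. One calls $\mu$ \emph{adapted} if no proper closed subgroup of $G$
contains $\supp(\mu)$, and \emph{strongly adapted} if no coset of such a
subgroup does. To a strongly continuous unitary representation $(\pi,\H)$ of
$G$ one attaches the contraction $\pi(\mu)$ given by
$$
\langle\pi(\mu)\xi,\eta\rangle=\int_G\langle\pi(s)\xi,\eta\rangle\,d\mu(s),
\qquad \xi,\eta\in\H.
$$
Its spectral radius is written $r_\spec(\pi(\mu))$.

We view $\pi\otimes\overline\pi$ as the action
$$
g\cdot T=\pi(g)T\pi(g)^{-1}
$$
on the Hilbert--Schmidt operators on $\H$, whose norm is $\|\cdot\|_2$. This
representation \emph{almost has invariant vectors} if, given a compact set
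$K\subset G$ and $\varepsilon>0$, some $T$ with $\|T\|_2=1$ satisfies
$\max_{g\in K}\|g\cdot T-T\|_2<\varepsilon$.

Our purpose is to give a simpler proof of the main theorem of \cite{BG}.

\begin{theorem}\label{Theo}\textbf{(\cite{BG})}
Let $\mu$ be an adapted probability measure on a locally compact group $G$.
Let $(\pi,\H)$ be a unitary representation of $G$ such that
$\pi\otimes\overline\pi$ does not almost have invariant vectors. Then
$r_\spec(\pi(\mu))<1$. When $\mu$ is strongly adapted, one also has
$\|\pi(\mu)\|<1$.
\end{theorem}

The measure $\mu$ may be singular, and there is no countability or
unimodularity assumption. As shown in \cite{BG}, the theorem brings together
the results of Kesten \cite{Ke}, Derriennic and Guivarc'h \cite{DG} and Berg
and Christensen \cite{BC} on the regular representation, that of Guivarc'h
\cite{Gu} on group actions, and results of Nevo \cite{Ne} and Shalom
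\cite{Sh} on semisimple Lie groups.

The proof in \cite{BG} is the only one we know of in this generality. It
transfers the problem from $\pi$ to $\pi\otimes\overline\pi$, and moves a
spectral value of modulus one to the point $1$ by an inequality for absolute
values of operators. A weak$^*$ limit then yields a state which is invariant
under a dense subgroup, and this state is restricted to the algebra of
$G$-continuous operators. The remaining work, that of getting back from an
invariant state to almost invariant vectors, is done by Bekka's
characterization of amenable representations \cite{Be}, an operator version of
the Hulanicki--Reiter theorem.

We replace this chain of arguments by one formula. If the conclusion fails,
there are unit vectors $\xi_n$ with
$|\langle\pi(\mu)\xi_n,\xi_n\rangle|\to1$ or, for the second assertion, with
$\|\pi(\mu)\xi_n\|\to1$. Let $P_n$ be the orthogonal projection onto
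$\mathbb C\xi_n$, and let $f$ be any continuous, compactly supported
probability density on $G$. We show that, along a subsequence, the operators
$$
T_n=\left(\int_G f(x)\,\pi(x)P_n\pi(x)^{-1}\,dx\right)^{1/2}
$$
are almost invariant unit vectors for $\pi\otimes\overline\pi$.

\begin{remark}
(i) Averaging the vectors $\xi_n$ themselves would not work. On the circle
group, for instance, characters $\xi_n$ of higher and higher frequency can be
almost invariant under a dense subgroup, while $f*\xi_n\to0$. An average of
positive operators of trace one, on the other hand, still has trace one.
Passing to projections also removes the phase of the spectral value.

(ii) The ingredients have classical sources. The extraction of a dense
subgroup in our first step is as in \cite{BG}, which follows \cite{DG}.
Lemma~\ref{LemAv} is a variant, for dense subgroups, of the approximate
identity argument from the theory of amenable groups (see \cite{Gr}). Its
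closest relative is Anker's proof \cite{An} that Reiter's property for finite
sets implies the property for compact sets; see \cite[\S3.3]{TA} for an account
in terms of Banach modules. Lemma~\ref{LemPS} is the Powers--St\o rmer
inequality \cite{PS}, which is used in \cite{Be} for the same purpose as here.
Our contribution is the observation that these two lemmas apply directly to the
projections $P_n$ and give convergence in norm. There is then no need to pass
to a state, and so no need for a convexity argument to return from one.
\end{remark}

It is noted in \cite{BG} that their proof also gives a spectral gap for
$(\pi\otimes\overline\pi)(\mu)$. Ours does too, with an arbitrary second
factor.

\begin{corollary}\label{Cor}
Let $G$, $\mu$ and $\pi$ be as in Theorem~\ref{Theo}. For every unitary
representation $(\sigma,\K)$ of $G$, we have
$r_\spec((\pi\otimes\sigma)(\mu))<1$, and $\|(\pi\otimes\sigma)(\mu)\|<1$ when
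$\mu$ is strongly adapted.
\end{corollary}

Section~\ref{Sec1} contains the proof of Theorem~\ref{Theo}, including both
lemmas, and Section~\ref{Sec2} that of Corollary~\ref{Cor}.

\section{Proof of Theorem~\ref{Theo}}\label{Sec1}

Write $\|\cdot\|_1$ for the trace norm; it is preserved by $S\mapsto g\cdot S$.
For a unit vector $\xi$, let $P_\xi=\langle\,\cdot\,,\xi\rangle\xi$. For unit
vectors $\xi,\eta$ and $|c|=1$, we have
\begin{equation}\label{proj}
P_{c\xi}=P_\xi,\qquad g\cdot P_\xi=P_{\pi(g)\xi},\qquad
\|P_\xi-P_\eta\|_1\le2\|\xi-\eta\|,
\end{equation}
the last because
$P_\xi-P_\eta=\langle\,\cdot\,,\xi\rangle(\xi-\eta)+\langle\,\cdot\,,\xi-\eta\rangle\eta$.
Hence $x\mapsto x\cdot S$ is continuous in trace norm for $S=P_\xi$, and by
density for every trace class operator $S$.

Fix a left Haar measure $dx$. For $u\in C_c(G)$ and $S$ of trace class, put
$$
u\cdot S=\int_G u(x)\,x\cdot S\,dx,\qquad\text{so that}\qquad
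\|u\cdot S\|_1\le\|u\|_{L^1}\|S\|_1 .
$$
As usual, $\delta_g*u$ and $u*\delta_g$ are the densities of the images of
$u(x)dx$ under left and right multiplication by $g$. Both depend continuously
on $g$ in $L^1(G)$, and
$$
g\cdot(u\cdot S)=(\delta_g*u)\cdot S,\qquad
u\cdot(g\cdot S)=(u*\delta_g)\cdot S.
$$

\begin{lemma}\label{LemAv}
Let $(P_n)$ be a sequence of operators with $\|P_n\|_1\le1$ such that
$\|d\cdot P_n-P_n\|_1\to0$ for every $d$ in a dense subset $D$ of $G$. Then
$\|h\cdot P_n\|_1\to0$ for every $h\in C_c(G)$ with $\int_G h(y)\,dy=0$.
\end{lemma}

\begin{proof}
Let $u\in C_c(G)$. The functions $a_n(y)=\|u\cdot(y\cdot P_n-P_n)\|_1$ are
continuous and bounded by $2\|u\|_{L^1}$. For $y\in G$ and $d\in D$,
$$
a_n(y)\le\|u*\delta_y-u*\delta_d\|_{L^1}+\|u\|_{L^1}\,\|d\cdot P_n-P_n\|_1 .
$$
Letting $n\to\infty$ and then $d\to y$, we get $a_n(y)\to0$. As $h$ has
integral zero, Fubini's theorem gives
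$(u*h)\cdot P_n=\int_G h(y)\,u\cdot(y\cdot P_n-P_n)\,dy$, whence
$$
\|h\cdot P_n\|_1\le\|h-u*h\|_{L^1}+\int_G|h(y)|\,a_n(y)\,dy .
$$
The integral tends to $0$ by dominated convergence. The first term does not
depend on $n$, and becomes arbitrarily small as $u$ runs through an approximate
identity.
\end{proof}

\begin{lemma}\label{LemPS}\textbf{(\cite{PS})}
Positive Hilbert--Schmidt operators $A$ and $B$ satisfy
$\|A-B\|_2^2\le\|A^2-B^2\|_1$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $(e_i)$ with $(A-B)e_i=t_ie_i$. By positivity,
$|t_i|\le\langle(A+B)e_i,e_i\rangle$. Since $A^2-B^2=A(A-B)+(A-B)B$,
$$
\sum_i t_i^2\le\sum_i|t_i|\,\langle(A+B)e_i,e_i\rangle
=\sum_i|\langle(A^2-B^2)e_i,e_i\rangle|\le\|A^2-B^2\|_1 .
$$
\end{proof}

We turn to the theorem. Suppose that we are in one of the following two cases:
\begin{itemize}
\item[(a)] $\mu$ is adapted and $r_\spec(\pi(\mu))=1$;
\item[(b)] $\mu$ is strongly adapted and $\|\pi(\mu)\|=1$.
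\end{itemize}
We must show that $\pi\otimes\overline\pi$ almost has invariant vectors.

\medskip\noindent
$\bullet$ {\it First step:} there are positive operators $P_n$ of trace one for
which
$$
D=\{g\in G:\ \|g\cdot P_n-P_n\|_1\to0\}
$$
is dense in $G$.

Choose unit vectors $\xi_n,\eta_n$ with
$\langle\pi(\mu)\xi_n,\eta_n\rangle\to1$. In case (b), they exist by the
definition of the norm. In case (a), let $c$ be a spectral value of modulus
one. There are unit vectors with $\langle\pi(\mu)\xi_n,\xi_n\rangle\to c$,
since otherwise $\pi(\mu)-c$ and its adjoint would be bounded below, and so
invertible. We then take $\eta_n=c\xi_n$.

After passing to a subsequence,
$$
\int_G\sum_n\|\pi(s)\xi_n-\eta_n\|^2\,d\mu(s)
=\sum_n\bigl(2-2\,{\rm Re}\langle\pi(\mu)\xi_n,\eta_n\rangle\bigr)<\infty .
$$
Put $P_n=P_{\xi_n}$. By (\ref{proj}), there is a Borel set $E$ with $\mu(E)=1$
such that
$$
\|s\cdot P_n-P_{\eta_n}\|_1\to0\qquad\text{for all } s\in E .
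$$
Note that $\supp(\mu)\subset\overline E$, and that $D$ is a subgroup because
the action is isometric. In case (a), $P_{\eta_n}=P_n$, so $E\subset D$ and
$\supp(\mu)\subset\overline D$. In case (b), fix $s\in E$. For $t\in E$ we have
$\|t\cdot P_n-s\cdot P_n\|_1\to0$, that is, $s^{-1}t\in D$; so
$\supp(\mu)\subset s\overline D$. In both cases, the hypothesis on $\mu$ forces
$\overline D=G$.

\medskip\noindent
$\bullet$ {\it Second step:} let $f\in C_c(G)$ be nonnegative with integral
$1$. The operators $T_n=(f\cdot P_n)^{1/2}$ are almost invariant unit vectors.

The operator $f\cdot P_n$ is positive of trace one, so $\|T_n\|_2=1$. The
operator $g\cdot T_n$ is positive with square $(\delta_g*f)\cdot P_n$, so
Lemma~\ref{LemPS} gives
$$
\|g\cdot T_n-T_n\|_2^2\le\|(\delta_g*f-f)\cdot P_n\|_1=:b_n(g).
$$
Since $\delta_g*f-f$ has integral zero, Lemma~\ref{LemAv} shows that
$b_n(g)\to0$ for every $g\in G$. The functions $b_n$ are equicontinuous, as
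$$
|b_n(g)-b_n(g')|\le\|\delta_g*f-\delta_{g'}*f\|_{L^1}.
$$
Hence $b_n\to0$ uniformly on compact sets, and the theorem is proved.
\hfill$\blacksquare$

\section{Proof of Corollary~\ref{Cor}}\label{Sec2}

Let $\pi\otimes\sigma$ act on the Hilbert--Schmidt operators
$X:\overline\K\to\H$ by $X\mapsto\pi(g)X\overline\sigma(g)^{-1}$. For
$\|X\|_2=1$, put $P_X=XX^*$, a positive operator of trace one on $\H$. The
three relations (\ref{proj}) hold in the form
$$
P_{cX}=P_X,\qquad g\cdot P_X=P_{(\pi\otimes\sigma)(g)X},\qquad
\|P_X-P_Y\|_1\le2\|X-Y\|_2,
$$
the last because $P_X-P_Y=(X-Y)X^*+Y(X-Y)^*$. The first step uses nothing else
about $\xi\mapsto P_\xi$. So, if (a) or (b) holds for $\pi\otimes\sigma$, that
step again provides positive operators $P_n$ of trace one on $\H$ for which $D$
is dense. By the second step, $\pi\otimes\overline\pi$ almost has invariant
vectors, contrary to the assumption. \hfill$\blacksquare$

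\end{document}
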